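\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Prevention of blowup by linear and sub-linear degradation]{Prevention of Blowup by Linear and Sub-linear Degradation in a Keller--Segel System with Signal-dependent Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for $u_t=\Delta(u\gamma(v))-uf(u)$, $\tau v_t=\Delta v-v+u$ in any dimension. Classical solutions are shown to be global and bounded as soon as $\liminf_{s\to\infty}f(s)>0$, with no upper restriction on $f$. This holds for every positive motility if $\tau=0$, and for a class containing all bounded and all monotone motilities if $\tau>0$. For $\gamma(s)=e^{-s}$, the condition $f(s)\log s\to\infty$ is already sufficient, and it gives an asymptotic bound independent of the initial data. A three-dimensional example with an unbounded sequence of steady states shows that this bound can fail when $f(s)$ is of order $1/\log s$.
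\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{ks}
\begin{cases}
\partial_tu=\Delta\big(u\gamma(v)\big)-uf(u), & (t,x)\in(0,\infty)\times\Omega,\\
\tau\partial_tv=\Delta v-v+u, & (t,x)\in(0,\infty)\times\Omega,\\
\nabla\big(u\gamma(v)\big)\cdot\mathbf n=\nabla v\cdot\mathbf n=0, & (t,x)\in(0,\infty)\times\partial\Omega,\\
(u,\tau v)(0)=(u^{in},\tau v^{in}), & x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$, with $\tau\ge0$. Cells of density $u$ secrete a signal $v$, move with the motility $\gamma(v)$, and die at the net rate $f(u)$. With a logistic source and a decreasing $\gamma$, this is the model for bacterial stripe patterns of \cite{Fu12}.

When $f\equiv0$, classical solutions are global for non-increasing motilities \cite{FJ20,FJ21,FS22}. For non-monotone $\gamma$ and $\tau>0$, global existence is known if $\limsup_{s\to\infty}\gamma(s)<1/\tau$ or $\gamma$ lies between two positive constants \cite{XJ23}, and if $\liminf_{s\to\infty}\gamma(s)>1/\tau$ \cite{JL24}. Unbounded motilities with $\tau=0$ are treated in \cite{JL23}. Global solutions need not be bounded: for $\gamma(s)=e^{-s}$ and $N\ge2$, some of them blow up in infinite time \cite{FJ20,FJ21,FS22}.

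It is natural to ask how much degradation removes this blowup. For the logistic source $f(s)=\mu(s-1)$, any $\mu>0$ suffices in the plane \cite{JKW18,FJ20}, while the results of \cite{WW19,LW21} for $N\ge3$ need a large $\mu$. Xiao and Jiang \cite{XJ24} proved boundedness for $\gamma(s)=e^{-s}$, $\tau\ge0$ and $N=2,3$ under the assumption
\begin{equation}\label{old}
\lim_{s\to\infty}f(s)=\infty,\qquad\limsup_{s\to\infty}\frac{f(s)}{\log s}<\infty.
\end{equation}
For $\tau=0$ and $N\le3$, Lu and Jiang \cite{LJ24} extended this to every positive $\gamma$, still under \eqref{old}. In higher dimensions they bounded $v$ for any $f\to\infty$, and also $u$ if $\gamma$ is non-decreasing and concave. Recently, Sun and Jiang \cite{SJ26} proved boundedness for all $N$, non-increasing $\gamma$ and $f\to\infty$ in a variant of \eqref{ks} where the signal is produced indirectly, through an additional ODE.

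We show that for \eqref{ks} itself, the restriction on the dimension and both conditions in \eqref{old} can be dropped. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and we assume
\begin{equation}\label{ini}
\begin{gathered}
0<\gamma\in C^3([0,\infty)),\qquad f\in C^1([0,\infty)),\\
0\le u^{in}\in C(\bar\Omega),\qquad u^{in}\not\equiv0,\qquad 0\le\tau v^{in}\in W^{1,\infty}(\Omega).
\end{gathered}
\end{equation}
Put $\gamma^*(K)=\max_{[0,K]}\gamma$ and, for $D\ge3$,
\[
\omega_1(D)=1,\qquad\omega_2(D)=\log\log D,\qquad\omega_N(D)=D^{(N-2)/2}\quad(N\ge3).
\]
We say that (H) holds if at least one of the following is true:
\begin{itemize}
\item[(H1)] $\tau=0$;
\item[(H2)] $\liminf_{K\to\infty}\omega_N\big(3+\gamma^*(K)\big)/K=0$;
\item[(H3)] $\sup_I|I|\,(\tau\min_I\gamma-1)=\infty$, where $I$ runs over the compact intervals of $[0,\infty)$.
\end{itemize}

\begin{theorem}\label{Th1}
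Let $N\ge1$ and $\tau\ge0$, and assume \eqref{ini} and {\rm(H)}.
\begin{itemize}
\item[(i)] If $\inf_{s\ge0}sf(s)>-\infty$, then \eqref{ks} has a unique global non-negative classical solution.
\item[(ii)] If $\liminf_{s\to\infty}f(s)>0$, then $\sup_{t\ge0}\{\|u(t)\|_\infty+\|v(t)\|_\infty\}<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition {\rm(H2)} holds for every bounded $\gamma$, and for every $\gamma$ if $N=1$. For $\tau>0$, condition {\rm(H3)} holds if $\liminf_{s\to\infty}\gamma(s)>1/\tau$. Hence all monotone motilities are covered. So are all those with $|\gamma'|\le C(1+\gamma)^q$ for some $q\in[0,2)$: if such a $\gamma$ takes a large value $2M$, it exceeds $M$ on an interval of length at least $cM^{1-q}$.

In particular, part (ii) applies to the logistic source with any $\mu>0$ in any dimension. Part (i), with $f\equiv0$, removes the smallness condition of \cite{XJ23} for bounded motilities.
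\end{remark}

For the exponential motility of \cite{XJ24}, even a sub-linear degradation is enough.

\begin{theorem}\label{Th2}
Let $N\ge1$ and $\tau\ge0$, and assume \eqref{ini}. Suppose that $c^{-1}e^{-cs}\le\gamma(s)\le c(1+s)^{-2}$ on $[0,\infty)$ for some $c>0$, and that
\begin{equation}\label{flog}
\lim_{s\to\infty}f(s)\log s=\infty.
\end{equation}
Then the solution of \eqref{ks} is global and bounded. Moreover, there is $C_*=C_*(\Omega,\tau,\gamma,f)$, independent of the initial data, such that
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\big\{\|u(t)\|_\infty+\|v(t)\|_\infty\big\}\le C_*.
\end{equation}
\end{theorem}

The rate $1/\log s$ in this theorem is critical.

\begin{theorem}\label{Th3}
Let $\gamma(s)=e^{-s}$. There are a ball $\Omega\subset\mathbb R^3$ and $f\in C^1([0,\infty))$ with
\[
0<\liminf_{s\to\infty}f(s)\log s\le\limsup_{s\to\infty}f(s)\log s<\infty
\]
such that \eqref{ks} has positive classical steady states $(u_j,v_j)$ with $\|u_j\|_\infty\to\infty$. In particular, \eqref{absorb} fails for every $\tau\ge0$.
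\end{theorem}

\begin{remark}
Two questions are not settled here. If $\tau>0$ and $N\ge2$, we cannot treat motilities violating both {\rm(H2)} and {\rm(H3)}; these are unbounded and have only narrow peaks. Also, Theorem \ref{Th3} disproves the uniform bound \eqref{absorb}, but it does not produce a single unbounded trajectory.
\end{remark}

Let us describe the method. Write $\mA=I-\Delta$ with the Neumann condition. As in \cite{FJ20,FJ21}, we work with $w=\mA^{-1}[u]$, whose equation contains the term $\mA^{-1}[uf(u)]$. In \cite{XJ24} this term is estimated from above through an entropy inequality, which is the source of the restrictions $N\le3$ and $f(s)\le C\log s$. We never estimate it from above. Instead, we test the equation for $u$ with the Neumann heat kernel integrated over a moving time window (Lemma \ref{window}). This test function is non-negative, so the degradation has a favourable sign. One choice of the window bounds $v$ in terms of $w$. Another choice, with a hole-filling argument, gives the H\"older continuity of $v$, and then a bound for $u$.

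Comparing a rough diffusion with heat flows of constant diffusivity is an idea used for other systems in \cite{FMT20,BDD25}, and our H\"older estimate is in that spirit. The functions $\Psi,\psi$ of Section 3, and the comparison leading to \eqref{Psi}, come from \cite{JL24}; see also \cite{SJ26}.

Section 2 contains the heat kernel tools. We bound $v$ in Section 3, and we bound $u$ and prove Theorem \ref{Th1} in Section 4. Theorems \ref{Th2} and \ref{Th3} are proved in Sections 5 and 6.

\section{Preliminaries}
Local solvability is standard and needs no growth assumption on $\gamma$ or $f$; see \cite[Proposition 2.1]{XJ24} and \cite{AY19,JKW18}.

\begin{proposition}\label{local}
Under \eqref{ini}, problem \eqref{ks} has a unique non-negative classical solution with $u,v\in C([0,\Tm)\times\bar\Omega)\cap C^{1,2}((0,\Tm)\times\bar\Omega)$ on a maximal interval $[0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded on $[0,\Tm)\times\Omega$.
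\end{proposition}

In Sections 2--5 we fix $b\ge0$ such that $sf(s)\ge-b$ for all $s\ge0$, and we write
\[
z=u\gamma(v),\qquad w=\mA^{-1}[u],\qquad\mL=\tau\partial_t+\mA.
\]

Let $P_\sigma=e^{\sigma\Delta}$ be the Neumann heat semigroup and $p(\sigma,x,y)$ its kernel. There is $c_0=c_0(\Omega)\ge1$ such that, for all $\sigma>0$ and $x,y\in\bar\Omega$,
\begin{equation}\label{gauss}
c_0^{-1}e^{-c_0|x-y|^2/\sigma}\le\min\{\sigma,1\}^{N/2}p(\sigma,x,y)\le c_0e^{-|x-y|^2/(c_0\sigma)},
\end{equation}
and, for $0<\sigma\le1$,
\begin{equation}\label{deriv}
|\partial_\sigma p(\sigma,x,y)|\le c_0\sigma^{-1-N/2}e^{-|x-y|^2/(c_0\sigma)},\qquad\|\nabla P_\sigma g\|_\infty\le c_0\sigma^{-1/2}\|g\|_\infty.
\end{equation}
For these three estimates see \cite[Chapter 3]{GS11}, \cite[Chapter 6]{Ou05} and \cite[Lemma 1.3]{Wi10}, respectively. Since $(k-1)!\,\mA^{-k}=\int_0^\infty\sigma^{k-1}e^{-\sigma}P_\sigma\,\rd\sigma$, we have for $g\ge0$ and $r>0$
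\begin{equation}\label{res}
\int_0^rP_\sigma g\,\rd\sigma\le e^r\mA^{-1}[g],\qquad\|\mA^{-N}[g]\|_\infty\le C\|g\|_1,\qquad\|\mA^{-1}[g]\|_\infty\le C\|g\|_N.
\end{equation}

\begin{lemma}\label{kernel}
There are $C_0\ge1$ and $D_0\ge3$, depending only on $\Omega$, such that for $0\le g\in C(\bar\Omega)$,
\begin{equation}\label{harnack}
P_\sigma g\le C_0D^{N/2}P_{D\sigma}g\qquad\text{for all }\sigma>0,\ D\ge D_0.
\end{equation}
Moreover, for $0<\sigma\le1$,
\begin{equation}\label{avg}
P_\sigma g\le\frac C\sigma\int_0^{2D_0\sigma}P_\rho g\,\rd\rho,\qquad P_\sigma g\le C\kappa_N(\sigma)\,\mA^{-1}[g],
\end{equation}
where $\kappa_1(\sigma)=\sigma^{-1/2}$, $\kappa_2(\sigma)=(\sigma\log(e/\sigma))^{-1}$ and $\kappa_N(\sigma)=\sigma^{-1}$ for $N\ge3$.
\end{lemma}
\begin{proof}
Inequality \eqref{harnack} follows from \eqref{gauss} with $C_0=c_0^2$ and $D_0=\max\{3,c_0^2\}$. Multiply it by $D^{-N/2}$. Integration over $D\in[D_0,2D_0]$ gives the first bound in \eqref{avg}. Integration over $D\in[D_0,eD_0/\sigma]$, together with \eqref{res}, gives the second.
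\end{proof}

The next inequality is our main tool.

\begin{lemma}\label{window}
Let $0\le t-s<t<\Tm$ and $r\ge0$. If $0\le\alpha\le\gamma(v)\le\beta$ on $[t-s,t]\times\bar\Omega$ for two constants $\alpha,\beta$, then, pointwise in $\bar\Omega$,
\begin{multline*}
\int_0^rP_\sigma u(t)\,\rd\sigma+\int_0^sP_{r+\beta\rho}\big[(\beta-\gamma(v))u\big](t-\rho)\,\rd\rho\\
\le\int_{\alpha s}^{r+\beta s}P_\sigma u(t-s)\,\rd\sigma+bs(r+\beta s).
\end{multline*}
\end{lemma}
\begin{proof}
Let $F(\rho)=\int_{\alpha\rho}^{r+\beta\rho}P_\sigma u(t-\rho)\,\rd\sigma$. The boundary condition for $z$ gives $P_\sigma\Delta z=\partial_\sigma P_\sigma z$. Hence, evaluating $u$ and $v$ at time $t-\rho$,
\[
F'(\rho)=P_{r+\beta\rho}\big[(\beta-\gamma(v))u\big]+P_{\alpha\rho}\big[(\gamma(v)-\alpha)u\big]+\int_{\alpha\rho}^{r+\beta\rho}P_\sigma[uf(u)]\,\rd\sigma.
\]
The second term is non-negative and the third is at least $-b(r+\beta s)$. Integrate over $(0,s)$.
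\end{proof}

We also need Duhamel's formula in the following form, valid for all $\tau\ge0$ and $\bar\sigma>0$ with $\tau\bar\sigma\le t$:
\begin{equation}\label{duh}
v(t)=e^{-\bar\sigma}P_{\bar\sigma}v(t-\tau\bar\sigma)+\int_0^{\bar\sigma}e^{-\sigma}P_\sigma u(t-\tau\sigma)\,\rd\sigma.
\end{equation}
Finally, by the \emph{comparison principle} for $\tau>0$ we mean the following fact, obtained by testing with $H_+$. If $H$ satisfies the Neumann condition, $H(0)\le0$, and $\mL H\le0$ on the set $\{H>0\}$, then $H\le0$.

\section{Uniform-in-time boundedness of $v$}
We first control $v$ by $w$, without any monotonicity or smallness of $\gamma$.

\begin{lemma}\label{vw}
Let $\tau>0$, and suppose that $v\le K$ and $w\le M$ on $[t_0,t]\times\bar\Omega$. Then
\[
\|v(t)\|_\infty\le e^{-(t-t_0)/\tau}\|v(t_0)\|_\infty+C\,\omega_N\big(3+\gamma^*(K)\big)(1+M),
\]
where $C$ depends only on $\Omega$, $\tau$ and $b$.
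\end{lemma}
\begin{proof}
We use \eqref{duh} with $\bar\sigma=(t-t_0)/\tau$. Set $D=D_0+2\tau\gamma^*(K)$ and $\sigma_1=\min\{\bar\sigma,1/D\}$. By \eqref{avg}, the range $\sigma>\sigma_1$ contributes to the integral in \eqref{duh} at most
\[
CM\Big(1+\int_{1/D}^1\kappa_N(\sigma)\,\rd\sigma\Big)\le CM\omega_N(D).
\]
For the remaining range, apply Lemma \ref{window} with $r=\alpha=0$, $\beta=D/\tau$ and $s=\tau\sigma_1$. Since $\beta-\gamma(v)\ge\beta/2$ and $D\sigma_1\le1$, we get from \eqref{res}
\[
\frac D2\int_0^{\sigma_1}P_{D\sigma}u(t-\tau\sigma)\,\rd\sigma\le eM+b\tau.
\]
By \eqref{harnack}, it follows that
\[
\int_0^{\sigma_1}P_\sigma u(t-\tau\sigma)\,\rd\sigma\le2C_0D^{N/2-1}(eM+b\tau).
\]
It remains to note that $D^{N/2-1}\le C\omega_N(D)\le C\omega_N(3+\gamma^*(K))$.
\end{proof}

Applying $\mA^{-1}$ to the equation for $u$ gives the key identity of \cite{FJ20}, namely $\partial_tw+z+\mA^{-1}[uf(u)]=\mA^{-1}[z]$. In particular,
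\begin{equation}\label{key}
\partial_tw+z\le\mA^{-1}[z]+b.
\end{equation}
Set $W=\sum_{k=1}^N\mA^{-k}[u]$, so that $w\le W\le N\|w\|_\infty$. If we apply $\mA^{-k}$ to the key identity and sum over $0\le k<N$, the terms in $z$ telescope. By \eqref{res},
\begin{equation}\label{W}
\partial_tW+z+\sum_{k=1}^N\mA^{-k}[uf(u)]=\mA^{-N}[z]\le C\|z\|_1.
\end{equation}

In the rest of this section we assume that, for some $\delta\ge0$,
\begin{equation}\label{stand}
sf(s)\ge\delta s-b\quad\text{for all }s\ge0,\qquad\text{and either }\delta>0\text{ or }\Tm<\infty.
\end{equation}
Constants may now depend on the initial data, and also on $\Tm$ if $\delta=0$. Integrating the equations over $\Omega$ gives $\|u\|_1+\|v\|_1\le C$ on $[0,\Tm)$. When $\tau>0$, let $\Psi\ge0$ solve $\mL\Psi=z$, $\Psi(0)=0$, with the Neumann condition, and put $\psi=\mA^{-1}[\Psi]$.

\begin{lemma}\label{wbound}
Assume \eqref{stand}. For every positive $\gamma$, the function $w$ is bounded on $[0,\Tm)\times\Omega$. If $\tau>0$, so is $\psi$.
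\end{lemma}
\begin{proof}
Fix $T<\Tm$; the constants below do not depend on $T$. Let $Z$ be the supremum of $\int_I\|z\|_1\,\rd t$ over the intervals $I\subset[0,T]$ with $|I|\le1$. By \eqref{W} and \eqref{stand}, $\partial_tW+\delta W\le C\|z\|_1+Nb$. Hence
\begin{equation}\label{wZ}
w\le C(1+Z)\qquad\text{on }[0,T]\times\bar\Omega.
\end{equation}

\emph{The case $\tau=0$.} Here $v=w$. Since $|\{v>K\}|\le C/K$, by \eqref{res} we can fix $K$ such that $\mA^{-1}[\mathbf 1_{\{v>K\}}]\le1/2$ at all times. Integrating \eqref{key} over $\{v>K\}$ and using the symmetry of $\mA^{-1}$, we find
\[
\frac{\rd}{\rd t}\int_\Omega(v-K)_+\,\rd x+\int_{\{v>K\}}z\,\rd x\le\frac12\|z\|_1+b|\Omega|.
\]
As $\int_{\{v\le K\}}z\,\rd x\le\gamma^*(K)\|u\|_1\le C$, this yields $Z\le C$.

\emph{The case $\tau>0$.} Let $m=\sup_{[0,T]}\|\Psi\|_1$. From $\tau\frac{\rd}{\rd t}\|\Psi\|_1+\|\Psi\|_1=\|z\|_1$ we get $Z\le(1+\tau)m$, so that $w\le C(1+m)$. Since $\mL\mA^{-1}[v]=w$, we also have $\mA^{-1}[v]\le C(1+m)$. Next, $\mL\psi=\mA^{-1}[z]$ and \eqref{key} give
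\begin{equation}\label{Phi}
\mL[w-\tau\psi]\le\big(1-\tau\gamma(v)\big)u+\tau b.
\end{equation}
Thus $\mL[w-\tau\psi+\tau\Psi-v]\le\tau b$. By comparison and $w\ge0$,
\begin{equation}\label{Psi}
\Psi\le\psi+v/\tau+C.
\end{equation}
Applying $\mA^{-1}$ gives $\psi\le\mA^{-1}[\psi]+C(1+m)$. We iterate this $N$ times and use \eqref{res} and $\|\psi\|_1=\|\Psi\|_1$ to obtain
\begin{equation}\label{psim}
\psi\le C(1+m),\qquad\text{and hence}\qquad\Psi\le v/\tau+C_1(1+m).
\end{equation}

For $K>0$, put $\kappa=\gamma^*(K)+1/\tau+C_1(1+m)/K$. At a point where $\Psi>\kappa v$, \eqref{psim} forces $v<K$, and there $\mL[\Psi-\kappa v]=(\gamma(v)-\kappa)u\le0$. The comparison principle gives $\Psi\le\kappa v$. Integrating over $\Omega$,
\[
m\le C\big(\gamma^*(K)+1\big)+C_2(1+m)/K,
\]
with $C_2$ independent of $K$. The choice $K=2C_2$ gives $m\le C$, and we conclude by \eqref{wZ} and \eqref{psim}.
\end{proof}

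\begin{proposition}\label{vbound}
Assume \eqref{stand} and {\rm(H)}. Then $v$ and $w$ are bounded on $[0,\Tm)\times\Omega$.
\end{proposition}
\begin{proof}
By Lemma \ref{wbound}, $w\le M$ for some $M$, and we may assume $\tau>0$.

Under (H2), choose $K$ such that $\|v^{in}\|_\infty+C\omega_N(3+\gamma^*(K))(1+M)<K$, with $C$ from Lemma \ref{vw}. By that lemma, $\|v(t)\|_\infty$ can never reach $K$.

Under (H3), Lemma \ref{wbound} provides $C_3\ge\tau b$ with $|w-\tau\psi|\le C_3$. Removing $[0,\|v^{in}\|_\infty)$ from an interval $I$ lowers $|I|(\tau\min_I\gamma-1)$ by at most $\tau\|v^{in}\|_\infty\gamma^*(\|v^{in}\|_\infty)$. So there is $I=[k,k+l]$ with
\[
k\ge\|v^{in}\|_\infty,\qquad d:=\tau\min_I\gamma-1>0,\qquad dl>2C_3.
\]
Suppose that $v\le k+l$ on $[0,T]\times\bar\Omega$, and let $H=d(v-k)+w-\tau\psi-C_3$. Then $H(0)\le0$. Where $H>0$ we have $v\in I$, so \eqref{Phi} gives
\[
\mL H\le d(u-k)-du+\tau b-C_3\le0.
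\]
Hence $H\le0$, which implies $v\le k+2C_3/d<k+l$. Thus $\|v(t)\|_\infty$ never reaches $k+l$.
\end{proof}

\section{Uniform-in-time boundedness of $u$}
The following estimate is local in time. It uses nothing about $f$ beyond $sf(s)\ge-b$.

\begin{proposition}\label{ubound}
Let $K>0$, $\ell\in(0,1]$ and $[t_0,t_0+3\ell]\subset[0,\Tm)$. If $v,w\le K$ on $[t_0,t_0+3\ell]\times\bar\Omega$, then $\|u(t_0+3\ell)\|_\infty\le C$, where $C$ depends only on $K$, $\ell$, $\Omega$, $\tau$, $\gamma$ and $b$.
\end{proposition}
\begin{proof}
Let $\alpha=\min_{[0,K]}\gamma>0$ and $\beta=\gamma^*(K)$.

\emph{Step 1: hole filling.} Put $D=\max\{D_0,(1+\beta)/\alpha\}$ and $\Lambda=D(1+\beta)\ge3$. For $g\ge0$ and $s>0$, \eqref{harnack} gives
\[
\int_{\alpha s}^{(1+\beta)s}P_\sigma g\,\rd\sigma\le C_0D^{N/2-1}\int_{D\alpha s}^{\Lambda s}P_\sigma g\,\rd\sigma.
\]
The two intervals of integration do not overlap. Therefore the left-hand side is at most $\vartheta\int_0^{\Lambda s}P_\sigma g\,\rd\sigma$, for some $\vartheta\in[\frac12,1)$ independent of $g$ and $s$.

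Define $J(t,s)=\|\int_0^sP_\sigma u(t)\,\rd\sigma\|_\infty$, and note that $J(t,s)\le e^sK$ by \eqref{res}. Lemma \ref{window} with $r=s$ yields
\[
J(t,s)\le\vartheta J(t-s,\Lambda s)+b(1+\beta)s^2\qquad\text{if }t_0\le t-s<t\le t_0+3\ell.
\]
We iterate along $s_k=\ell\Lambda^{-k}$. Since $\sum_{k\ge1}s_k<\ell$, we obtain for $t\in[t_0+\ell,t_0+3\ell]$
\[
J(t,s_k)\le eK\vartheta^k+C\sum_{i=1}^k\vartheta^{k-i}9^{-i}\le C\vartheta^k.
\]
As $J$ is non-decreasing in $s$, there is $\theta\in(0,\frac12)$ with $J(t,s)\le Cs^\theta$ for $0<s\le2D_0$. By \eqref{avg},
\begin{equation}\label{morrey}
\|P_\sigma u(t)\|_\infty\le C\sigma^{\theta-1},\qquad0<\sigma\le1,\quad t\in[t_0+\ell,t_0+3\ell].
\end{equation}

\emph{Step 2: H\"older continuity of $v$.} Put $t_1=t_0+2\ell$. For the times in \eqref{morrey}, writing $P_\sigma=P_{\sigma/2}P_{\sigma/2}$ and using \eqref{deriv} gives $\|\nabla P_\sigma u(t)\|_\infty\le C\sigma^{\theta-3/2}$. So for $t\in[t_1,t_1+\ell]$, formula \eqref{duh} with $\bar\sigma=\ell/(1+\tau)$ shows that
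\begin{equation}\label{holder}
|v(t,x)-v(t,y)|\le C|x-y|+C\int_0^1\sigma^{\theta-1}\min\Big\{1,\frac{|x-y|}{\sqrt\sigma}\Big\}\,\rd\sigma\le C|x-y|^{2\theta}.
\end{equation}

\emph{Step 3: freezing the coefficient.} Let $M=\max_{t\in[t_1,t_1+\ell]}(t-t_1)\|u(t)\|_\infty$, which is finite. Fix $x\in\bar\Omega$, $t\in(t_1,t_1+\ell]$ and $0<\varepsilon\le\min\{1/2,1/\beta\}$, and put $s=\varepsilon(t-t_1)$. For $\rho\in[0,s]$ define
\[
\Sigma(\rho)=\int_0^\rho\gamma(v(t-\rho',x))\,\rd\rho'\in[\alpha\rho,\beta\rho],\qquad G(\rho)=\big(P_{\Sigma(\rho)}u(t-\rho)\big)(x).
\]
Evaluating $u$ and $v$ at time $t-\rho$, we find from \eqref{deriv} and \eqref{holder}
\begin{align*}
G'(\rho)&=\int_\Omega\partial_\sigma p(\Sigma(\rho),x,y)\big(\gamma(v(x))-\gamma(v(y))\big)u(y)\,\rd y+P_{\Sigma(\rho)}[uf(u)](x)\\
&\ge-C\rho^{\theta-1}\|u(t-\rho)\|_\infty-b.
\end{align*}
Now $G(0)=u(t,x)$, $G(s)\le C/s$ by \eqref{morrey}, and $\|u(t-\rho)\|_\infty\le2M/(t-t_1)$. Integration over $(0,s)$ therefore gives $M\le C/\varepsilon+C\varepsilon^\theta M$, with $C$ independent of $\varepsilon$. A small $\varepsilon$ yields $M\le C$.
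\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Suppose that \eqref{stand} holds. Propositions \ref{vbound} and \ref{ubound}, with $\ell=\min\{1,\Tm/4\}$, bound $u$ on $[3\ell,\Tm)$. On $[0,3\ell]$ it is bounded by continuity. In case (i), if $\Tm<\infty$, then \eqref{stand} holds with $\delta=0$, and the bound contradicts Proposition \ref{local}. In case (ii), \eqref{stand} holds with some $\delta>0$ and a suitable $b$.
\end{proof}

\section{Boundedness under sub-linear degradation}
In this section the hypotheses of Theorem \ref{Th2} hold, and constants do not depend on the initial data. Since $\gamma$ is bounded and $f$ is eventually positive, $\Tm=\infty$ by Theorem \ref{Th1}(i). The idea is that densities above $e^{CK}$ contribute little to $w$ while $v,w\le K$.

\begin{lemma}\label{sub}
For $K\ge1$ there is $\delta_K>0$, with $K\delta_K\to\infty$ as $K\to\infty$, such that the following holds. If $v,w\le K$ on $[t_0,t]\times\bar\Omega$, then
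\[
\|w(t)\|_\infty\le Ne^{-\delta_K(t-t_0)}\|w(t_0)\|_\infty+C/\delta_K,
\]
with $C$ independent of $K$.
\end{lemma}
\begin{proof}
Let $I\subset[t_0,t]$ be an interval with $|I|\le1$. Testing the equation for $v$ with $(1+v)^{-2}$ gives
\[
c^{-1}\|z\|_1\le\int_\Omega\frac{u}{(1+v)^2}\,\rd x\le-\tau\frac{\rd}{\rd t}\int_\Omega\frac{\rd x}{1+v}+|\Omega|.
\]
Hence $\int_I\|z\|_1\,\rd s\le C$.

By \eqref{key}, $\partial_tw+z\le cw+b\le CK$, so $\int_Iz\,\rd s\le CK$ pointwise in $\Omega$. Multiply the same inequality by $u$, and use $\int_\Omega u\,\partial_tw\,\rd x=\frac12\frac{\rd}{\rd t}\int_\Omega uw\,\rd x$ and $\|u\|_1=\|w\|_1\le K|\Omega|$. This gives $\int_I\int_\Omega uz\,\rd x\,\rd s\le CK^2$. Since $u\le ce^{cK}z$, there is $C_4>0$ such that, for every $\lambda>0$, the function $E=\int_Iu\mathbf 1_{\{u>\lambda\}}\,\rd s$ satisfies
\[
\|E\|_\infty\le e^{C_4K},\qquad\|E\|_1\le e^{C_4K}/\lambda.
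\]
Fix $s_0\ge2$ with $f>0$ on $[s_0,\infty)$, and take $\lambda=s_0e^{NC_4K}$. Then $\|E\|_N\le1$, so $\mA^{-k}[E]\le C$ for $1\le k\le N$ by \eqref{res}.

Define $\delta_K=\min\{1,\min_{[s_0,\lambda]}f\}$. By \eqref{flog}, $\delta_K\log\lambda\to\infty$ as $K\to\infty$, that is, $K\delta_K\to\infty$. Moreover, $sf(s)\ge\delta_Ks-b-s_0-s\mathbf 1_{\{s>\lambda\}}$ for all $s\ge0$. So \eqref{W} gives
\[
\partial_tW+\delta_KW\le C\|z\|_1+C+\sum_{k=1}^N\mA^{-k}\big[u\mathbf 1_{\{u>\lambda\}}\big].
\]
The right-hand side is non-negative, and its integral over any $I$ as above is at most $C$. The claim follows because $\sum_{j\ge0}e^{-\delta_Kj}\le2/\delta_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
As long as $v,w\le K$, Lemmas \ref{sub} and \ref{vw} (the latter is not needed if $\tau=0$) give
\[
\|v(t)\|_\infty+\|w(t)\|_\infty\le C\big(1+\|v(0)\|_\infty+\|w(0)\|_\infty+1/\delta_K\big).
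\]
Since $1/\delta_K=o(K)$, the right-hand side is less than $K$ if $K$ is large. So $v$ and $w$ are bounded, and then $u$ is bounded by Proposition \ref{ubound}.

Now let $K=1+\limsup_{t\to\infty}\max\{\|v(t)\|_\infty,\|w(t)\|_\infty\}$. Lemma \ref{sub} with a large $t_0$ gives $\limsup_{t\to\infty}\|w(t)\|_\infty\le C/\delta_K$. Lemma \ref{vw} then gives $\limsup_{t\to\infty}\|v(t)\|_\infty\le C(1+1/\delta_K)$. Hence $K\le C(1+1/\delta_K)$, which bounds $K$ independently of the initial data. Proposition \ref{ubound} with $\ell=1$ yields \eqref{absorb}.
\end{proof}

\section{Unbounded steady states at the critical rate in 3D}
We prove Theorem \ref{Th3}. Let $K_j=10^j$ and $\delta_j=1/(eK_j)$ for $j\ge1$. Choose $f\in C^1([0,\infty))$ such that
\[
f(1)=0<f'(1),\qquad f=\delta_j\ \text{ on }[e^{K_j/4},e^{2K_j}]\ \text{ for all }j,
\]
and $f$ is monotone between consecutive such intervals. Then $f$ is bounded, and $1/(5e)\le f(s)\log s\le5/(2e)$ for large $s$.

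Write $X=(z,v)$ and $u=ze^v$. Radial steady states in the ball $B_R\subset\mathbb R^3$ correspond to the solutions with $z>0$ of
\begin{equation}\label{ode}
X''+\frac2rX'=\mathcal G(X):=\big(uf(u),\,v-u\big),\qquad X'(0)=0,
\end{equation}
that satisfy $X'(R)=0$. For such a solution $v=\mA^{-1}[u]$ is automatically positive. We shall attach a tall, narrow core to a solution close to the constant one, $X_*=(1/e,1)$.

\subsection{Solutions near the constant state}
Let $X_q$ solve \eqref{ode} with $X_q(0)=q$, and put $\mathcal F(q)=X_q'(R)$. Then $\mathcal F(X_*)=0$ and
\[
D\mathcal F(X_*)=\frac R3D\mathcal G(X_*)+O(R^3),\qquad\det D\mathcal G(X_*)=ef'(1)\ne0.
\]
We fix a small $R>0$, and then an open disc $\mathcal U$ centred at $X_*$, of radius at most $10^{-3}$, with the following properties. For $q\in\bar{\mathcal U}$, $X_q$ exists on $[0,R]$ and has positive components; $\mathcal F\ne0$ on $\partial\mathcal U$; and $\deg(\mathcal F,\mathcal U,0)=\pm1$.

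\subsection{The core}
Write $K=K_j$ and $\delta=\delta_j$, and use the unknowns $y=z/\delta$ and $h=v+y$, so that $u=\delta e^hye^{-y}$. We solve \eqref{ode} with
\[
y(0)=\eta:=e^{-\mu K},\qquad h(0)=H,\qquad(\mu,H)\in Q:=[0.1,\,0.73]\times[0.99K,\,1.01K].
\]
Set $r=\lambda\xi$ with $\lambda^2=e^{-H}/\delta$. With $\Delta=\partial_\xi^2+\frac2\xi\partial_\xi$, the system becomes
\begin{equation}\label{core}
\Delta y=\frac{f(u)}\delta\,ye^{-y}e^{h-H},\qquad\Delta h=\lambda^2(h-y)+\Big(\frac{f(u)}\delta-1\Big)ye^{-y}e^{h-H}.
\end{equation}
Below, all asymptotic notation refers to $j\to\infty$ and is uniform on $Q$.

\begin{lemma}\label{lemcore}
For large $j$, the solution of \eqref{core} exists on $[0,K^3]$ with $y>0$, and $u(0)\ge e^{K/4}$. At $\xi=K^3$,
\[
h=H+o(1),\qquad\xi|y'|+\xi|h'|=o(1),\qquad(\sqrt2\mu-o(1))K\le y\le(4\sqrt2\mu+o(1))K.
\]
\end{lemma}
\begin{proof}
Consider first the maximal interval $[0,\varrho]\subset[0,K^3]$ on which $y\le\sqrt K$, $|h-H|\le1$ and $e^{K/4}\le u\le e^{2K}$. There $f(u)=\delta$, so $y$ increases and $\Delta h=O(e^{-K/2})$. Hence $h-H$ and $h'$ are $O(e^{-K/3})$. Also $ye^{-y}\ge e^{-0.73K-1}$, so $e^{0.255K}\le u\le e^{1.02K}$. Thus the constraints on $h$ and $u$ hold strictly, including at $\xi=0$, and
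\[
\Delta y=(1+o(1))\,ye^{-y}\qquad\text{on }[0,\varrho].
\]
Comparison with linear equations gives $y\le\eta e^{(1+o(1))\xi}$. While $y\le1$, it also gives $y\ge\eta\sinh(\xi/2)/(\xi/2)$, so $y$ reaches $1$ before $\xi=3\mu K$.

Let $\Gamma(y)=1-(1+y)e^{-y}$. Multiplying the equation by $y'\ge0$, we find
\[
\frac12y'(\xi)^2+\int_0^\xi\frac2sy'(s)^2\,\rd s=(1+o(1))\big(\Gamma(y(\xi))-\Gamma(\eta)\big).
\]
In particular $y'\le2$. The integral is $o(1)$: on $s\le K/20$ we have $y\le e^{-K/30}$ and $y'\le se^{-K/30}$, while the range $s\ge K/20$ contributes at most $80\sqrt K/K$. Therefore $y'^2=2\Gamma(y)+o(1)$, and $y'\ge1/2$ once $y\ge1$. We conclude that
\[
y(\varrho)=\sqrt K,\qquad y'(\varrho)=\sqrt2+o(1),\qquad(\mu-o(1))K\le\varrho\le4\mu K.
\]

For $\varrho\le\xi\le K^3$, as long as $\sqrt K\le y\le10K$ and $|h-H|\le1$, both right-hand sides in \eqref{core} are $O(e^{-\sqrt K/2})$, because $f/\delta=O(K)$. Integrating twice, we get $h=H+o(1)$, $\xi h'=o(1)$ and
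\[
\xi^2y'=\varrho^2y'(\varrho)+o(1),\qquad y=\sqrt K+\varrho y'(\varrho)\Big(1-\frac\varrho\xi\Big)+o(1).
\]
So $y$ keeps increasing, and the constraints persist up to $\xi=K^3$. There $y=(\sqrt2+o(1))\varrho$ and $\xi y'=O(1/K)$.
\end{proof}

\subsection{Matching}
\begin{proof}[Proof of Theorem \ref{Th3}]
Let $r_1=\lambda K^3=o(1)$, and define the continuous map $\mathcal P:Q\to\mathbb R^2$ by $\mathcal P(\mu,H)=X(r_1)$. By Lemma \ref{lemcore}, $r_1|X'(r_1)|=o(1)$. Moreover, at $r=r_1$,
\[
v\ge0.4K\ \text{ if }\mu=0.1,\qquad v\le-0.02K\ \text{ if }\mu=0.73,\qquad z+\delta v=\frac{H}{eK}+o(1).
\]
Thus, for $q=(q_1,q_2)\in\bar{\mathcal U}$ and large $j$, the function $v-q_2$ has opposite strict signs on the two sides of $Q$ where $\mu$ is constant. The function $(z+\delta v)-(q_1+\delta q_2)$ has opposite strict signs on the other two sides. Hence $\mathcal P(\partial Q)\cap\bar{\mathcal U}=\emptyset$ and $\deg(\mathcal P,\operatorname{int}Q,q)=\pm1$.

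The open set $V=\mathcal P^{-1}(\mathcal U)$ satisfies $\mathcal P(\partial V)\subset\partial\mathcal U$. By excision and the product formula for the Brouwer degree \cite[\S5]{De85}, $\deg(\mathcal F\circ\mathcal P,V,0)=\pm1$.

For $(\mu,H)\in\bar V$ and $r\ge r_1$, we have
\[
X(r)=X(r_1)+r_1X'(r_1)\Big(1-\frac{r_1}r\Big)+\int_{r_1}^rs\Big(1-\frac sr\Big)\mathcal G(X(s))\,\rd s.
\]
The solution $X_q$ with $q=X(r_1)\in\bar{\mathcal U}$ satisfies the same integral equation up to an error $o(1)$. By Gronwall's lemma, $X$ extends to $[r_1,R]$ with $X=X_q+o(1)$ there. Consequently,
\[
X'(R)=\frac1{R^2}\Big(r_1^2X'(r_1)+\int_{r_1}^Rs^2\mathcal G(X(s))\,\rd s\Big)=\mathcal F\big(\mathcal P(\mu,H)\big)+o(1)
\]
uniformly on $\bar V$. On $\partial V$ we have $|\mathcal F\circ\mathcal P|\ge\min_{\partial\mathcal U}|\mathcal F|>0$. So for large $j$ the continuous map $(\mu,H)\mapsto X'(R)$ has degree $\pm1$ on $V$, and it has a zero. This zero gives a positive steady state $(u_j,v_j)$ in $B_R$ with $u_j(0)\ge e^{K_j/4}\to\infty$.
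\end{proof}

\begin{thebibliography}{99}
\bibitem{AY19} J. Ahn and C. Yoon, \emph{Global well-posedness and stability of constant equilibria in parabolic-elliptic chemotaxis systems without gradient sensing}, Nonlinearity 32 (2019), 1327--1351.
\bibitem{BDD25} H. Bouton, L. Desvillettes and H. Dietert, \emph{Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions}, arXiv:2503.08186.
\bibitem{De85} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.
\bibitem{FMT20} K. Fellner, J. Morgan and B. Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 281--307.
\bibitem{Fu12} X. Fu et al., \emph{Stripe formation in bacterial systems with density-suppressed motility}, Phys. Rev. Lett. 108 (2012), 198102.
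\bibitem{FJ20} K. Fujie and J. Jiang, \emph{Global existence for a kinetic model of pattern formation with density-suppressed motilities}, arXiv:2001.00144.
\bibitem{FJ21} K. Fujie and J. Jiang, \emph{Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities}, arXiv:2001.01288.
\bibitem{FS22} K. Fujie and T. Senba, \emph{Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions}, arXiv:2102.12080.
\bibitem{GS11} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).
\bibitem{JL23} J. Jiang and Ph. Lauren\c cot, \emph{Global bounded classical solutions to a parabolic-elliptic chemotaxis model with local sensing and asymptotically unbounded motility}, arXiv:2303.05087.
\bibitem{JL24} J. Jiang and Ph. Lauren\c cot, \emph{Global boundedness induced by asymptotically non-degenerate motility in a fully parabolic chemotaxis model with local sensing}, arXiv:2411.11430.
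\bibitem{JKW18} H.-Y. Jin, Y.-J. Kim and Z.-A. Wang, \emph{Boundedness, stabilization, and pattern formation driven by density-suppressed motility}, SIAM J. Appl. Math. 78 (2018), 1632--1657.
\bibitem{LJ24} A. Lu and J. Jiang, \emph{Suppression of blowup by slightly superlinear degradation in a parabolic-elliptic Keller--Segel system with signal-dependent motility}, arXiv:2401.17697.
\bibitem{LW21} W. Lyu and Z.-A. Wang, \emph{Logistic damping effect in chemotaxis models with density-suppressed motility}, arXiv:2111.11669.
\bibitem{Ou05} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{SJ26} Y. Sun and J. Jiang, \emph{On a Keller--Segel system with density-suppressed motility, indirect signal production, and external sources}, arXiv:2604.00378.
\bibitem{WW19} J. Wang and M. Wang, \emph{Boundedness in the higher-dimensional Keller--Segel model with signal-dependent motility and logistic growth}, J. Math. Phys. 60 (2019), 011507.
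\bibitem{Wi10} M. Winkler, \emph{Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.
\bibitem{XJ23} Y. Xiao and J. Jiang, \emph{Global existence and uniform boundedness in a fully parabolic Keller--Segel system with non-monotonic signal-dependent motility}, arXiv:2206.12196.
\bibitem{XJ24} Y. Xiao and J. Jiang, \emph{Prevention of infinite-time blowup by slightly super-linear degradation in a Keller--Segel system with density-suppressed motility}, arXiv:2401.04424.
\end{thebibliography}
\end{document}
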